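\documentclass[a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\zb}{\bar z}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{Reciprocal surfaces and absolute area zero}
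\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the degenerate Finsler structures on a planar domain that define a quasiconformal surface. This happens if and only if the zero set of the structure is removable for an explicit class of conformal mappings, and the largest area omitted by a mapping in this class equals the value of a Dirichlet problem. The removability theorem of Ikonen and Romney and its partial converse are special cases. More generally, we prove that an arbitrary metric surface is reciprocal if and only if none of its weakly quasiconformal parametrizations sends a set of positive area to a null set, and if and only if these parametrizations are unique up to quasiconformal maps. We also compute the geometric quasiconformal dimension of every compact planar set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

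\subsection{Overview}

A \emph{metric surface} is a metric space that is homeomorphic to a connected $2$-manifold without boundary and whose Hausdorff $2$-measure is locally finite. A homeomorphism $h$ between metric surfaces is \emph{quasiconformal} if, for some $K\geq1$, every path family satisfies $K^{-1}\Mod\Gamma\leq\Mod h\Gamma\leq K\Mod\Gamma$. By theorems of Rajala \cite{Raj} and Ikonen \cite{Iko}, the quasiconformal images of Riemannian surfaces are exactly the \emph{reciprocal} metric surfaces, and reciprocality is a local property. We use reciprocality only through these two facts.

Ikonen and Romney \cite{IR} posed the problem of deciding when a norm field $N$ that vanishes on a compact set $E\subset\C$ defines a reciprocal surface. Recall that $E$ is \emph{removable for conformal mappings} if every conformal embedding of $\C\setminus E$ is a M\"obius transformation. They proved that removability of $E$ is sufficient \cite[Theorem 1.3]{IR}. They also proved that it is necessary for the weight $\min\{1,\dist(\cdot,E)^p\}$ when $p>\max\{\dim_{\Ha}E-1,0\}$, and more generally whenever $E$ has zero length in the new metric \cite[Theorem 1.4]{IR}. Ntalampekos \cite{Nta} extended both statements to maps onto general metric surfaces. In particular, $E$ is removable if and only if some quasiconformal map of $\C$ onto a metric surface sends $E$ to a set of zero length.

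These results characterize the removable sets, but they do not characterize the reciprocal norm fields. They leave open the case where $E$ is not removable and has positive length in the new metric, and both outcomes occur there. In this paper, we give a necessary and sufficient condition that applies to every admissible norm field. We obtain it from a construction that works on every metric surface.

\subsection{Motivating examples}

Consider the weight $\chi_{\C\setminus E}$ for three sets $E$, none of them removable. If $E$ is a closed disk, then the resulting surface is not reciprocal, because a set of positive area is sent to a null set \cite[Remark 3.13]{IR}. If $E$ is a segment, then no area is lost. However, the Riemann map of the complement opens the segment to a disk, and in the new coordinate the same surface is obtained by collapsing this disk. If $E$ is a snowflake arc, then the metric is Euclidean and thus reciprocal. The Riemann map still opens $E$ to a disk, but this disk cannot be collapsed without changing the surface.

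Our results say that the first example is the only obstruction to reciprocality, once changes of coordinate as in the second example are allowed.

\subsection{Setting and main results}

Let $\Omega\subset\C$ be a domain. Following \cite{IR}, a field $N=(N_z)_{z\in\Omega}$ of seminorms is an \emph{admissible norm field} if
\begin{itemize}
\item $z\mapsto N_z(v)$ is lower semicontinuous and locally bounded for each $v$;
\item locally, $\max_{|v|=1}N_z(v)\leq H\min_{|v|=1}N_z(v)$ for some constant $H$;
\item the set $E=\{z:N_z=0\}$ is compact and $\Omega\setminus E$ is connected.
\end{itemize}
Minimizing $\int N_\gamma(\gamma')$ over absolutely continuous paths gives a pseudometric $d_N$. The associated metric space $X_N$ is a metric surface, and $\pi_N\colon\Omega\to X_N$ denotes the quotient map. The field $N$ is \emph{reciprocal} if $X_N$ is.

A conformal embedding $f\colon\C\setminus E\to\C$ is \emph{normalized} if $f(z)=z+a_1(f)/z+O(|z|^{-2})$ at infinity. We write $E_f=\C\setminus f(\C\setminus E)$ for the omitted set.

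\begin{defi}
A normalized embedding $f$ is \emph{$N$-compatible} if $\pi_N\circ f^{-1}$ extends continuously across $E_f$ to a map $\pi_f$ into $X_N$ such that
\[
\Ha^1(\pi_f(\ell\cap E_f))=0
\]
for almost every horizontal line $\ell$ and almost every vertical line $\ell$.
\end{defi}

The identity is always $N$-compatible. Next, let $\W$ be the set of maps $F\in W^{1,2}_{\loc}(\C,\C)$ with $\nabla(F-z)\in L^2(\C)$. We define the \emph{span} of $N$ by
\begin{equation}\label{eq:span}
s(N)=\inf\Big\{\int_\C|F_{\zb}|^2 : F\in\W \text{ is $d_N$-Lipschitz in a neighborhood of }E\Big\}.
\end{equation}

\begin{thm}\label{thm:field}
Let $N$ be an admissible norm field with zero set $E$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $N$ is reciprocal.
\item The identity is the only $N$-compatible embedding of $\C\setminus E$.
\item $\Le^2(E_f)=0$ for every $N$-compatible embedding $f$.
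\item $s(N)=0$.
\end{enumerate}
Moreover, for every admissible $N$,
\begin{equation}\label{eq:formula}
s(N)=\max\{\Le^2(E_f): f\text{ is $N$-compatible}\},
\end{equation}
and exactly one embedding attains the maximum.
\end{thm}

Both theorems of Ikonen and Romney are special cases. If $E$ is removable, then (ii) holds trivially. If $\Ha^1(\pi_N(E))=0$, then $\pi_N$ is constant on the components of $E$. Since $f$ matches the components of $E$ with those of $E_f$, every normalized embedding is then compatible (compare \cite[Lemma 5.2]{IR}), and (ii) says that $E$ is removable. In this case Theorem \ref{thm:field} reduces to the classical theory of the span and of sets of absolute area zero, due to Schiffer \cite{Sch}, Ahlfors and Beurling \cite{AB}, and Hedberg \cite{Hed}.

For a continuous weight $\omega$, the side condition in \eqref{eq:span} just means that $|\nabla F|\leq c\,\omega$ almost everywhere near $E$, for some constant $c$. Thus (iv) is a purely Euclidean criterion for the weights $\min\{1,\dist(\cdot,E)^p\}$, valid for all $p>0$.

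\subsection{General metric surfaces}

A \emph{weakly $K$-quasiconformal parametrization} of a metric surface $X$ is a continuous, proper, surjective and cell-like map $h\colon M\to X$ from a Riemannian surface such that $\Mod\Gamma\leq K\Mod h\Gamma$ for all path families $\Gamma$. Ntalampekos and Romney \cite{NR2} proved that every metric surface has one with $K=4/\pi$; see \cite{MW,NR1} for the earlier case of length metrics. An example in \cite[Proposition 1.5]{NR1} shows that it need not be unique. We say that $h$ satisfies \emph{Condition} $(N^{-1})$ if preimages of $\Ha^2$-null sets are null.

\begin{thm}\label{thm:surface}
The following are equivalent for a metric surface $X$.
\begin{enumerate}[label=(\roman*)]
\item $X$ is reciprocal.
\item Any two weakly quasiconformal parametrizations $h_1,h_2$ of $X$ satisfy $h_1=h_2\circ\psi$ for some quasiconformal homeomorphism $\psi$.
\item Every weakly quasiconformal parametrization of $X$ satisfies Condition $(N^{-1})$.
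\end{enumerate}
If $X$ is not reciprocal, then (ii) and (iii) fail already for weakly $(4/\pi)$-quasiconformal parametrizations.
\end{thm}

It is known that (i) implies (ii) and (iii), and the content of the theorem lies in the converses. We do not assume that $X$ is a length space, that it is rectifiable, or that it is reciprocal outside a small closed set.

\subsection{Quasiconformal dimension}

Our last result concerns the zero length hypothesis above. Ntalampekos \cite{Nta} defined the \emph{geometric quasiconformal dimension} of $E\subset\C$ as the infimum of $\dim_\Ha h(E)$ over quasiconformal maps $h$ of $\C$ onto metric surfaces. He proved that it is $0$, and attained, for compact removable sets, and that it is at least $1$ for all other compact sets. He suggested that it is at most $1$ for sets that are removable for conformal \emph{homeomorphisms}. Such sets have zero area, so the following theorem confirms this.

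\begin{thm}\label{thm:dim}
Every compact set $E\subset\C$ of zero area is sent to a set of Hausdorff dimension at most $1$ by some quasiconformal map of $\C$ onto a metric surface. Consequently, the geometric quasiconformal dimension of a nonempty compact set is $0$ if the set is removable for conformal mappings, $2$ if it has positive area, and $1$ otherwise.
\end{thm}

\subsection{Outline}

Section \ref{sec:prelim} collects background. Given a parametrization $h$, we try to approximate the identity by maps whose gradient is bounded by a multiple of $g_h$ and vanishes over a neighborhood of a certain set of zero length. If this is possible, then $h$ is quasiconformal. If not, then the Lagrange multipliers of the constraint define quasiconformal maps that blow up sets of small area in $X$, and in the limit we obtain a parametrization that collapses area. Section \ref{sec:extremal} treats the variational problem and Section \ref{sec:modify} the passage to the limit. We prove Theorems \ref{thm:surface}, \ref{thm:field} and \ref{thm:dim} in Sections \ref{sec:main}, \ref{sec:fields} and \ref{sec:dim}, respectively.

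\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Metric surfaces carry the measure $\Ha^2$, and planar integrals are taken with respect to $\Le^2$. We write $\norm{\cdot}$ for the $L^2$-norm, $|\gamma|$ for the image of a path, and $C$ for absolute constants. For a locally finite Borel measure $\mu$ on a metric surface, let
\[
\Theta(\mu,x)=\limsup_{r\to0}\frac{\mu(B(x,r))}{\pi r^2}.
\]
The density theorem \cite[Theorem 2.4.1]{AT} gives
\begin{equation}\label{eq:density}
\int_B\Theta(\mu,x)\,d\Ha^2(x)\leq\mu(B)\quad\text{for all Borel sets }B.
\end{equation}
In particular, $\Theta(\Ha^2,\cdot)\leq1$ almost everywhere.

\subsection{Metric Sobolev spaces}

We follow \cite{HKST} and denote the minimal weak upper gradient of $h$ by $g_h$. Let $h\colon\Omega\to X$ be a continuous map from a planar domain, and let $d_j=d(\cdot,x_j)$ for a dense sequence $(x_j)$ in $X$. We use three known facts.

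\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The map $h$ is in $N^{1,2}_{\loc}$ if and only if there is $\rho\in L^2_{\loc}$ such that $\phi\circ h\in W^{1,2}_{\loc}$ and $|\nabla(\phi\circ h)|\leq\rho$ almost everywhere for each $1$-Lipschitz $\phi\colon X\to\R$. The least such $\rho$ is $g_h=\sup_j|\nabla(d_j\circ h)|$. See \cite[Section 7.1]{HKST}.
\item\label{S2} If $h\in N^{1,2}_{\loc}$ and the vectors $\nabla(d_j\circ h)$ fail to span $\R^2$ almost everywhere on a measurable set $Z$, then $\Ha^2(h(Z_0))=0$ for a full measure subset $Z_0\subset Z$. This is the area formula \cite{Kir,AK}, applied on countably many sets on which $h$ is Lipschitz and which cover almost all of $\Omega$.
\item\label{S3} If $X$ is complete and $\Ha^2$ is positive and finite on balls, then each $\phi\in N^{1,2}(X)$ is the $L^2$-limit of Lipschitz functions whose pointwise Lipschitz constants $\lip\phi_j$ are bounded in $L^2$ \cite[Theorem 1.1]{EB}.
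\end{enumerate}

\subsection{Weakly quasiconformal mappings}

A map is \emph{monotone} if its fibers are connected. Under a continuous, proper and monotone surjection, connected sets have connected preimages. If such a map goes from a planar domain to a surface, then no fiber separates the plane, so the map is cell-like. A cell-like proper surjection between surfaces is a limit of homeomorphisms \cite[Corollary 25.1A]{Dav}.

By \cite{Wil} and \cite[Theorem 7.1]{NR1}, a continuous map $h$ between metric surfaces satisfies $\Mod\Gamma\leq K\Mod h\Gamma$ for all $\Gamma$ if and only if $h\in N^{1,2}_{\loc}$ and
\begin{equation}\label{eq:wqc}
\int_{h^{-1}(B)}g_h^2\,d\Ha^2\leq K\Ha^2(B)\quad\text{for all Borel sets }B.
\end{equation}
By \eqref{eq:wqc} and \ref{S2}, a weakly quasiconformal parametrization satisfies Condition $(N^{-1})$ if and only if $g_h>0$ almost everywhere. If $X$ is reciprocal, then each such parametrization is a quasiconformal homeomorphism \cite[Lemma 2.13]{MN} and satisfies Condition $(N^{-1})$ \cite[Section 2.5]{IR}.

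A \emph{test form} on $X$ is a formal finite sum $\alpha=\sum_i\eta_i\,d\phi_i$, where $\eta_i\in C_c(X)$ and $\phi_i\colon X\to\R$ is Lipschitz. We set $h^*\alpha=\sum_i(\eta_i\circ h)\,d(\phi_i\circ h)$.

\begin{lemm}\label{lem:forms}
Let $h\colon\Omega\to X$ be a weakly quasiconformal parametrization by a planar domain. The forms $h^*\alpha$ are dense in the space of $L^2$ one-forms that vanish almost everywhere on $\{g_h=0\}$. In particular, their closure is invariant under the Hodge star.
\end{lemm}

\begin{proof}
Choose countable dense families of horizontal and vertical lines on which $h$ is locally absolutely continuous, and let $Y$ be the union of their images. Then $\Ha^2(Y)=0$, so $g_h=0$ almost everywhere on $h^{-1}(Y)$. Every nondegenerate fiber meets one of the lines, so the fibers over $X\setminus Y$ are points.

Suppose that $\beta\in L^2$ vanishes on $\{g_h=0\}$ and is orthogonal to all $h^*\alpha$. Then $h$ pushes the signed measure $\langle\beta,d(d_j\circ h)\rangle\,d\Le^2$ forward to zero. Each compact set $B\subset\Omega\setminus h^{-1}(Y)$ equals $h^{-1}(h(B))$ and thus has measure zero for it. Hence $\langle\beta,d(d_j\circ h)\rangle=0$ almost everywhere, for all $j$. By \ref{S2} and \eqref{eq:wqc}, $g_h=0$ almost everywhere on $\{\beta\neq0\}$. Therefore $\beta=0$.
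\end{proof}

\subsection{Planar mappings}

Modulo constants, $F\mapsto F_{\zb}$ identifies $\W$ with the Hilbert space $L^2(\C)$. We have $F_z=1+\mathcal S F_{\zb}$, where the Beurling transform $\mathcal S$ is an isometry. Thus
\begin{equation}\label{eq:isometry}
\norm{F_z-1}=\norm{F_{\zb}}\quad\text{for }F\in\W.
\end{equation}
Put $e(F)=|F_z|^2+|F_{\zb}|^2$.

Let $\M$ be the set of continuous $F\in\W$ with $F(0)=0$ whose real and imaginary parts satisfy the maximum and minimum principles on all bounded domains. By the Courant--Lebesgue lemma, bounded subsets of $\M$ are locally equicontinuous. Hence $\M$ is closed in $\W$, and convergence in $\M$ implies locally uniform convergence.

If $\mu$ has compact support and $\norm{\mu}_\infty<1$, then $f_{\zb}=\mu f_z$ has a unique $W^{1,2}_{\loc}$-solution with $f(z)=z+O(1/z)$. This \emph{principal} solution is a quasiconformal homeomorphism of $\C$ \cite[Section 5.3]{AIM}. If $Z$ is bounded and has positive area, then the principal solution $\psi$ for $\mu=t\chi_Z$ has $a_1(\psi)=t\Le^2(Z)/\pi+O(t^2)$. Thus
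\begin{equation}\label{eq:variation}
\re a_1(\psi)>0\quad\text{for small }t>0.
\end{equation}

\section{An extremal problem in the plane}\label{sec:extremal}

Fix a closed disk $D=\overline B(0,R)$. Let $\mathcal P$ be the set of bounded measurable functions $b\geq0$ that vanish outside $D$. For $b\in\mathcal P$, let
\[
\nu=\frac b{1+b},\qquad \En_b(F)=\int_\C|F_{\zb}|^2+b\,e(F).
\]
The map $f$ in the next lemma is a version of the half-sum of the two parallel slit maps studied in \cite{Sch,AB}. Its univalence is closely related to the theorem of Alessandrini and Nesi \cite{AN}.

\begin{lemm}\label{lem:linear}
The functional $\En_b$ has a minimizer $F_b\in\M$ over $\W$. Moreover, there is a principal quasiconformal map $f$, conformal outside $D$ and with pointwise dilatation at most $1+2b$, such that
\[
\En_b(F_b)\leq\int\nu J_f .
\]
\end{lemm}

\begin{proof}
Since $\norm\nu_\infty<1$, the contraction principle gives $\varphi_1,\varphi_2\in L^2(D)$ with $\varphi_1=-\nu\,\overline{\mathcal S\varphi_2}$ and $\varphi_2=-\nu(1+\overline{\mathcal S\varphi_1})$. Let $f-z$ and $q$ be the Cauchy transforms of $\varphi_1$ and $\varphi_2$. Then
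\[
f_{\zb}=-\nu\,\overline{q_z},\qquad q_{\zb}=-\nu\,\overline{f_z}.
\]
For $|\tau|=1$, the map $p=f+\tau q$ satisfies $p_{\zb}=-\tau\nu\,\overline{p_z}$. It is therefore the principal solution of a Beltrami equation, and so a homeomorphism. As $\tau$ is arbitrary, $|q(z)-q(z')|\neq|f(z)-f(z')|$ whenever $z\neq z'$. The set of such pairs is connected, and letting $z\to\infty$ shows that the left side is the smaller one.

Differentiating and averaging over directions, we get $e(q)\leq e(f)$ almost everywhere. By the two equations, this means that $|q_z|\leq|f_z|$. Hence $|f_{\zb}|\leq\nu|f_z|$, and $f$ is a principal map with dilatation at most $(1+\nu)/(1-\nu)=1+2b$.

Let $F=f+\bar q$. Then $F_z=(1-\nu)f_z$ and $F_{\zb}=(1-\nu)\overline{q_z}$. For $\xi$ with $\nabla\xi\in L^2$, half the first variation of $\En_b$ at $F$ is
\[
\re\int(1+b)\overline{F_{\zb}}\,\xi_{\zb}+b\,\overline{F_z}\,\xi_z=\re\int q_z\xi_{\zb}-q_{\zb}\xi_z=0 .
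\]
Thus $F$ is a minimizer. Since $\re F=\re(f+q)$ and $\im F=\im(f-q)$ are coordinates of homeomorphisms, $F_b=F-F(0)$ belongs to $\M$. Finally, $\int|q_z|^2=\int|q_{\zb}|^2=\int\nu^2|f_z|^2$, so
\[
\En_b(F)=\int(1-\nu)|q_z|^2+\nu(1-\nu)|f_z|^2=\int\nu\,(|f_z|^2-|q_z|^2)\leq\int\nu J_f .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:dual}
Let $w\in L^2(D)$. The minimum
\[
\sigma(w)=\min\{\norm{F_{\zb}}^2: F\in\W,\ e(F)\leq w^2\text{ almost everywhere on }D\}
\]
is attained by a map in $\M$. For every $\varepsilon>0$, there is $b\in\mathcal P$ such that the map $f$ of Lemma \ref{lem:linear} satisfies
\[
\int bw^2\leq\pi R^2+\varepsilon,\qquad\int\nu J_f\geq\sigma(w)-\varepsilon .
\]
\end{prop}

\begin{proof}
The map equal to $0$ on $D$ and to $z-R^2/\zb$ elsewhere shows that $\sigma(w)\leq\pi R^2$ and $\En_b(F_b)\leq\pi R^2$ for all $b$. Consider
\[
L(F,b)=\En_b(F)-\int bw^2
\]
for $b\in\mathcal P$ and for $F$ in the weakly compact ball $\norm{F_{\zb}}^2\leq\pi R^2$. This function is convex and weakly lower semicontinuous in $F$, and affine in $b$. Its supremum over $b$ is $\norm{F_{\zb}}^2$ if $F$ satisfies the constraint, and $\infty$ otherwise. By the minimax theorem \cite{Fan}, there is a minimizer $F$ for $\sigma(w)$, and
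\[
\sup_{b}L(F_b,b)=\sigma(w).
\]
Choose $b$ with $L(F_b,b)\geq\sigma(w)-\varepsilon$. Then $\int bw^2\leq\pi R^2+\varepsilon$ and $\En_b(F_b)\geq\sigma(w)-\varepsilon$, which gives the two inequalities. Since $F_b$ minimizes the quadratic functional $\En_b$,
\[
\norm{(F-F_b)_{\zb}}^2\leq L(F,b)-L(F_b,b)\leq\varepsilon.
\]
As $\varepsilon$ is arbitrary and $\M$ is closed, $F$ belongs to $\M$ after adding a constant.
\end{proof}

\section{Modifying a parametrization}\label{sec:modify}

In this section and in Sections \ref{sec:criterion} and \ref{sec:collapse}, we fix the following data:
\begin{itemize}
\item $D=\overline B(0,R)$ and $\Omega=B(0,R')$, where $R<R'\leq\infty$;
\item a metric surface $X$ homeomorphic to $\C$;
\item a weakly $K$-quasiconformal parametrization $h\colon\Omega\to X$, with $\omega=g_h$.
\end{itemize}
For a normalized conformal embedding $f$ of $\C\setminus D$, let $D_f$ be the omitted set and let $\Omega_f=D_f\cup f(\Omega\setminus D)$. This domain is exhausted by the Jordan domains $\Omega_f(r)$ bounded by $f(\{|z|=r\})$, $R<r<R'$.

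\begin{defi}
A \emph{topological modification} of $h$ in $D$ is a pair $(f,h')$, where $h'\colon\Omega_f\to X$ is continuous, proper, surjective and monotone, and $h'\circ f=h$ on $\Omega\setminus D$. It is a \emph{modification} if, in addition, $h'$ is weakly $K$-quasiconformal.
\end{defi}

If $x\notin h(D)$, then the compact set $f(h^{-1}(x))=(h')^{-1}(x)\setminus D_f$ is open and closed in the fiber $(h')^{-1}(x)$, so it is the whole fiber. Thus
\begin{equation}\label{eq:inside}
h'(D_f)\subset h(D).
\end{equation}

The following compactness argument is of the kind used in \cite{MW,NR1}. The difference is that the maps $h_n$ need not have bounded energy.

\begin{lemm}\label{lem:compact}
Let $(f_n,h_n)$ be topological modifications of $h$ in $D$, and let $\rho_n\in L^2_{\loc}(\Omega_{f_n})$ be nonnegative. Assume the following.
\begin{enumerate}[label=(\alph*)]
\item $\limsup_n\int(\eta\circ h_n)\rho_n^2\leq K\int\eta\,d\Ha^2$ for all nonnegative $\eta\in C_c(X)$.
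\item For each $1$-Lipschitz $\phi\colon X\to\R$, there are continuous $u_n\in W^{1,2}_{\loc}(\Omega_{f_n})$ with $|\nabla u_n|\leq\rho_n$ and $\sup|u_n-\phi\circ h_n|\to0$.
\end{enumerate}
Then a subsequence converges locally uniformly to a modification $(f,h')$.
\end{lemm}

\begin{proof}
Normalized embeddings form a compact family, so we may assume that $f_n\to f$. If $r<r'$, then $\Omega_f(r)\subset\Omega_{f_n}(r')$ and $\Omega_{f_n}(r)\subset\Omega_f(r')$ for large $n$. Together with \eqref{eq:inside}, this has two consequences for large $n$. The $h_n$-images of a compact subset of $\Omega_f$ lie in a fixed compact subset of $X$, and the $h_n$-preimages of a compact subset of $X$ lie in a fixed compact subset of $\Omega_f$. By (a), $(\rho_n)$ is bounded in $L^2_{\loc}(\Omega_f)$.

We prove equicontinuity at $\zeta\in\Omega_f$. Take a closed disk around $\zeta$ whose images lie in a compact set $Q$, and let $\varepsilon>0$. Choose $\delta>0$ so that each subset of $Q$ of diameter at most $5\delta$ lies in a closed Jordan region of diameter at most $\varepsilon$. Apply (b) to the distance functions from the points of a finite $\delta$-net of $Q$. For large $n$, almost every circle $J$ in the disk centered at $\zeta$ then satisfies
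\[
\diam h_n(J)\leq4\delta+\int_J\rho_n\,ds .
\]
By the Courant--Lebesgue argument, there is $t>0$ independent of $n$ such that the last integral is at most $\delta$ for one of these circles of radius at least $t$. Then $h_n(J)$ lies in a closed Jordan region $\Delta$ with $\diam\Delta\leq\varepsilon$. The set $h_n^{-1}(X\setminus\Delta)$ is connected, misses $J$, and is not relatively compact in $\Omega_{f_n}$. It therefore lies outside $J$, and $h_n(B(\zeta,t))\subset\Delta$.

Thus a subsequence of $(h_n)$ converges locally uniformly to a map $h'$ with $h'\circ f=h$ on $\Omega\setminus D$. By the first paragraph, $h'$ is proper and surjective. Let $\zeta,\zeta'\in(h')^{-1}(x)$, and let $B\subset B(x,\varepsilon)$ be a connected, relatively compact neighborhood of $x$. For large $n$, the connected set $h_n^{-1}(B)$ contains $\zeta$ and $\zeta'$ and lies in $(h')^{-1}(\overline B(x,2\varepsilon))$. Letting $\varepsilon\to0$, we see that $\zeta$ and $\zeta'$ lie in one component of the fiber. Hence $h'$ is monotone.

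Finally, let $\rho$ be a weak limit of a subsequence of $(\rho_n)$. By (b), $|\nabla(\phi\circ h')|\leq\rho$ for every $1$-Lipschitz $\phi$, so $g_{h'}\leq\rho$ by \ref{S1}. By (a) and lower semicontinuity, $\int(\eta\circ h')\rho^2\leq K\int\eta\,d\Ha^2$. This gives \eqref{eq:wqc}.
\end{proof}

As a first application, we adapt the extremal problem for slit mappings.

\begin{lemm}\label{lem:nocollapse}
There is a modification $(f,h')$ of $h$ in $D$ with $g_{h'}>0$ almost everywhere on $D_f$.
\end{lemm}

\begin{proof}
The pair $(\mathrm{id},h)$ is a modification. By Lemma \ref{lem:compact} with $\rho_n=g_{h_n}$, some modification $(f,h')$ maximizes $\re a_1(f)$. Suppose that $Z=D_f\cap\{g_{h'}=0\}$ has positive area, and let $\psi$ be as in \eqref{eq:variation}. The dilatation of $\psi$ equals $1$ almost everywhere on $\{g_{h'}>0\}$, so $h'\circ\psi^{-1}$ satisfies \eqref{eq:wqc} with the same $K$. Thus $(\psi\circ f,h'\circ\psi^{-1})$ is a modification. Since $a_1(\psi\circ f)=a_1(\psi)+a_1(f)$, this contradicts maximality.
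\end{proof}

\section{Absolute area zero implies reciprocal}\label{sec:main}

\subsection{A criterion for quasiconformality}\label{sec:criterion}

Fix a domain $X'\subset X$ such that $V=h^{-1}(X')\subset D$. Let $S$ be the null set $\{x:\Theta(\Ha^2,x)>1\}$. For $F\in\M$, define
\[
\mu_F(B)=\int_{h^{-1}(B)}e(F),\qquad
\Lambda_F(x)=\limsup_{r\to0}\ \sup_T\frac{\diam F(h^{-1}(T))}r ,
\]
where $T$ ranges over the continua with $x\in T\subset\overline B(x,r)$, including $T=\{x\}$. The use of upper densities in estimates like the next one goes back to \cite{Raj}; see also \cite{MR}.

\begin{lemm}\label{lem:osc}
If $x\notin S$, then $\Lambda_F(x)^2\leq CK\,\Theta(\mu_F,x)$. Moreover, $\Lambda_F=0$ on every open set $U$ with $\mu_F(U)=0$.
\end{lemm}

\begin{proof}
Let $r$ be so small that $\overline B(x,2r)$ is compact, let $T$ be as above, and let $u$ be the real or imaginary part of $F$. Set $v=\min\{d(h(\cdot),x),2r\}$, extended by $2r$ outside $\Omega$. Let $u_\varepsilon,v_\varepsilon$ be mollifications.

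Fix $\delta>0$. For small $\varepsilon$ and each regular value $t\in(r+\delta,2r-\delta)$ of $v_\varepsilon$, the continuum $h^{-1}(T)$ lies in the bounded set $\{v_\varepsilon<t\}$. It is therefore enclosed by one of the Jordan curves that make up $\{v_\varepsilon=t\}$. By the maximum principle,
\[
\osc_{h^{-1}(T)}u\leq\int_{\{v_\varepsilon=t\}}|\nabla u_\varepsilon|\,ds+o(1)\quad\text{as }\varepsilon\to0,
\]
uniformly in $t$. Integrate in $t$ using the coarea formula, and let $\varepsilon\to0$ and then $\delta\to0$. Since $|\nabla v|\leq\omega\chi_{h^{-1}(B(x,2r))}$, we obtain from \eqref{eq:wqc} that
\[
r\osc_{h^{-1}(T)}u\leq\int|\nabla u||\nabla v|\leq\big(2K\mu_F(B(x,2r))\,\Ha^2(B(x,2r))\big)^{1/2}.
\]
Both claims follow.
\end{proof}

\begin{lemm}\label{lem:descent}
There is a set $A\subset X'$ with $\Ha^1(A)=0$ and the following property. Let $F\in\M$. Suppose that $\mu_F\leq\lambda\Ha^2$ on $X'$ for some $\lambda<\infty$, and that $\mu_F(U)=0$ for some open set $U\supset A$. Then $F=\Phi\circ h$ on $V$ for a continuous $\Phi\in N^{1,2}(X',\C)$ with
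\begin{equation}\label{eq:descent}
\int_Bg_\Phi^2\,d\Ha^2\leq CK\mu_F(B)\quad\text{for all Borel sets }B\subset X'.
\end{equation}
\end{lemm}

\begin{proof}
Call a rectifiable path $\gamma$ in $X'$ \emph{regular} if $\int_\gamma\chi_S\,ds=0$. Almost every rectifiable path is regular. So are the constant paths and the subpaths of regular paths. Let $\mathcal T\subset V\times V\times[0,\infty)$ consist of the triples $(z,z',l)$ such that a regular path of length $l$ joins $h(z)$ to $h(z')$. Choose a countable dense subset $\{(z_k,z_k',l_k)\}$ of $\mathcal T$ and corresponding paths $\gamma_k$, parametrized by arc length. Define
\[
A=S\cap\bigcup_k|\gamma_k| .
\]
Then $\Ha^1(A)=0$.

Let $F$ be as in the statement. Each point of $|\gamma_k|$ lies in $U$ or outside $S$. By Lemma \ref{lem:osc}, $\Lambda_F\leq L:=(CK\lambda)^{1/2}$ at \emph{every} point of $|\gamma_k|$. Hence $F$ is constant on the fibers over $|\gamma_k|$, and $t\mapsto F(h^{-1}(\gamma_k(t)))$ has pointwise Lipschitz constant at most $L$ everywhere. It follows that $|F(z_k)-F(z_k')|\leq Ll_k$. By density and continuity,
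\[
|F(z)-F(z')|\leq Ll\quad\text{for all }(z,z',l)\in\mathcal T.
\]

The case $l=0$ shows that $F=\Phi\circ h$ on $V$, and $\Phi$ is continuous because $h$ is a closed map. The general case shows that $\Phi\circ\gamma$ is Lipschitz for each regular path $\gamma$ of unit speed. For almost every $t$ we have $\gamma(t)\notin S$, and thus
\[
|(\Phi\circ\gamma)'(t)|^2\leq\Lambda_F(\gamma(t))^2\leq CK\,\Theta(\mu_F,\gamma(t)).
\]
Therefore $(CK\Theta(\mu_F,\cdot))^{1/2}$ is a weak upper gradient of $\Phi$, and \eqref{eq:descent} follows from \eqref{eq:density}.
\end{proof}

Choose open sets $U_n$ with $A\subset U_n\subset X'$ and Hausdorff content $\Ha^1_\infty(U_n)\leq1/n$. Define
\begin{equation}\label{eq:sigma}
\omega_n=\omega\,\chi_{\Omega\setminus h^{-1}(U_n)},\qquad\sigma_n=\sigma(n\omega_n),\qquad\sigma=\liminf_{n\to\infty}\sigma_n .
\end{equation}
Let $F_n\in\M$ be the minimizer for $\sigma_n$ given by Proposition \ref{prop:dual}. Then $\mu_{F_n}(U_n)=0$, and $\mu_{F_n}\leq n^2K\Ha^2$ on $X'$ by \eqref{eq:wqc}. By Lemma \ref{lem:descent}, $F_n=\Phi_n\circ h$ on $V$, where $\Phi_n$ satisfies \eqref{eq:descent}.

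\begin{prop}\label{prop:criterion}
If $\sigma=0$, then $h|_V\colon V\to X'$ is a quasiconformal homeomorphism.
\end{prop}

\begin{proof}
Along a subsequence, $F_n\to z$ uniformly on $D$ and $e(F_n)\to1$ in $L^1(D)$. Each $F_n$ is constant on the fibers in $V$, so $h|_V$ is injective. It is thus a homeomorphism, and $\Phi_n\to h^{-1}$ uniformly on $X'$. By \eqref{eq:descent}, a subsequence of $(g_{\Phi_n})$ converges weakly in $L^2(X')$ to a function $\rho$ with
\[
\int_B\rho^2\,d\Ha^2\leq CK\Le^2(h^{-1}(B))\quad\text{for all Borel sets }B\subset X'.
\]
By the lemmas of Mazur and Fuglede, $\rho$ is a weak upper gradient of $h^{-1}$. Hence $h^{-1}$ satisfies \eqref{eq:wqc} on $X'$, which gives the missing modulus inequality.
\end{proof}

\subsection{Collapsing area}\label{sec:collapse}

\begin{prop}\label{prop:collapse}
There is a modification $(f,h')$ of $h$ in $D$ such that
\[
\Le^2(D_f\cap\{g_{h'}=0\})\geq\sigma .
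\]
Moreover, all test forms $\alpha,\beta$ satisfy
\begin{equation}\label{eq:conformal}
\norm{h'^*\alpha}=\norm{h^*\alpha},\qquad\int h'^*\alpha\wedge h'^*\beta=\int h^*\alpha\wedge h^*\beta .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the limit.} Proposition \ref{prop:dual}, with $w=n\omega_n$ and $\varepsilon=1/n$, gives functions $b_n$ and $\nu_n$ and principal maps $f_n$ such that
\begin{equation}\label{eq:multiplier}
\int b_n\omega_n^2\leq\frac{\pi R^2+1}{n^2},\qquad\int\nu_nJ_{f_n}\geq\sigma_n-\frac1n .
\end{equation}
Put $h_n=h\circ f_n^{-1}$, so that $(f_n,h_n)$ is a topological modification. Let $\rho_n$ be the product of $\omega_n\circ f_n^{-1}$ and the operator norm of $\nabla f_n^{-1}$. The dilatation of $f_n$ is at most $1+2b_n$, so
\[
\int(\eta\circ h_n)\rho_n^2\leq\int(\eta\circ h)(1+2b_n)\omega_n^2\leq K\int\eta\,d\Ha^2+o(1)
\]
for nonnegative $\eta\in C_c(X)$. This is condition (a) of Lemma \ref{lem:compact}.

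Let $\phi\colon X\to\R$ be $L$-Lipschitz. Then $\phi(U_n)$ lies in a Borel set $I_n\subset\R$ of measure at most $L/n$. Define
\[
\phi^{n}=\tau_n\circ\phi\circ h,\qquad\text{where }\tau_n(t)=\int_0^t\chi_{\R\setminus I_n}.
\]
We have $|\phi^n-\phi\circ h|\leq L/n$ and $\nabla\phi^n=\chi_{\R\setminus I_n}(\phi\circ h)\nabla(\phi\circ h)$. In particular, $|\nabla\phi^n|\leq L\omega_n$. Also $\nabla\phi^n\to\nabla(\phi\circ h)$ in $L^2_{\loc}$, because $\nabla(\phi\circ h)$ vanishes almost everywhere on the preimage of any null subset of $\R$. The functions $\phi^n\circ f_n^{-1}$ verify condition (b). Passing to a subsequence, we obtain a modification $(f,h')$ as the limit of $(f_n,h_n)$. Note that $\phi^n\circ f_n^{-1}\to\phi\circ h'$ locally uniformly and weakly in $W^{1,2}_{\loc}$.

\smallskip
\emph{Step 2: strong convergence.} For a test form $\alpha=\sum\eta_i\,d\phi_i$, let
\[
\alpha_n=\sum(\eta_i\circ h)\,d\phi_i^n,\qquad
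\widetilde\alpha_n=(f_n^{-1})^*\alpha_n=\sum(\eta_i\circ h_n)\,d(\phi_i^n\circ f_n^{-1}).
\]
Then $\alpha_n\to h^*\alpha$ in $L^2$, and $|\alpha_n|\leq c_\alpha\omega_n$ for a constant $c_\alpha$. For large $n$, the forms $\widetilde\alpha_n$ are supported in a fixed compact subset of $\Omega_f$, and they converge weakly to $h'^*\alpha$. By \eqref{eq:multiplier},
\begin{equation}\label{eq:contraction}
\norm{h'^*\alpha}^2\leq\limsup_n\norm{\widetilde\alpha_n}^2\leq\lim_n\int(1+2b_n)|\alpha_n|^2=\norm{h^*\alpha}^2 .
\end{equation}

Next, $\int\widetilde\alpha_n\wedge\widetilde\beta_n=\int\alpha_n\wedge\beta_n$ by change of variables. Jacobians of weakly convergent $W^{1,2}_{\loc}$-maps converge as measures, and the coefficients $\eta_i\circ h_n$ converge uniformly. Letting $n\to\infty$ therefore gives the second identity in \eqref{eq:conformal}.

By Lemma \ref{lem:forms}, there are test forms $\beta^k$ with $h^*\beta^k\to *h^*\alpha$ in $L^2$. Applying \eqref{eq:contraction} to $\beta^k$, we get
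\[
\norm{h^*\alpha}^2=\lim_k\int h^*\alpha\wedge h^*\beta^k=\lim_k\int h'^*\alpha\wedge h'^*\beta^k\leq\norm{h'^*\alpha}\,\norm{h^*\alpha}.
\]
Thus equality holds throughout \eqref{eq:contraction}. This proves \eqref{eq:conformal} and shows that $\widetilde\alpha_n\to h'^*\alpha$ strongly in $L^2$.

\smallskip
\emph{Step 3: the collapsed set.} The functions $\theta_n=\nu_n\circ f_n^{-1}$ take values in $[0,1]$ and vanish outside $D_{f_n}$. A subsequence converges weakly$^*$ to a function $\theta$ with values in $[0,1]$ that vanishes almost everywhere outside $D_f$. Since $\int\theta_n=\int\nu_nJ_{f_n}$, \eqref{eq:multiplier} gives $\int\theta\geq\sigma$. Hence $\Le^2(\{\theta>0\})\geq\sigma$.

By Step 2 and the inequality $\nu_n(1+2b_n)\leq2b_n$, every test form satisfies
\[
\int\theta\,|h'^*\alpha|^2=\lim_n\int\theta_n|\widetilde\alpha_n|^2\leq\limsup_n\int2b_nc_\alpha^2\omega_n^2=0 .
\]
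It follows from \ref{S1} that $g_{h'}=0$ almost everywhere on $\{\theta>0\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:surface}}

If $X$ is reciprocal, then (ii) and (iii) hold by the facts recalled in Section \ref{sec:prelim}.

Suppose that $X$ is not reciprocal. Then some point $x_0$ has no reciprocal neighborhood. Let $h\colon M\to X$ be a weakly $(4/\pi)$-quasiconformal parametrization \cite[Theorem 1.3]{NR2}, and let $X_0$ be a neighborhood of $x_0$ homeomorphic to $\C$. Then $\Omega=h^{-1}(X_0)$ is homeomorphic to $\C$, and we identify it conformally with a disk centered at the origin or with the plane. Choose $R$ with $h^{-1}(x_0)\subset B(0,R)\Subset\Omega$, and a domain $X'\ni x_0$ with $V=h^{-1}(X')\subset D=\overline B(0,R)$.

Any modification $(f,h')$ of $h|_\Omega$ in $D$ defines a parametrization of all of $X$. Indeed, gluing $\Omega_f$ to $M\setminus D$ by $f$ gives a surface with a conformal structure, which we equip with a compatible Riemannian metric. The maps $h'$ and $h$ agree on the overlap. The resulting map is proper and cell-like and satisfies \eqref{eq:wqc} with $K=4/\pi$, as one checks separately over $X_0$ and over $X\setminus h(D)$.

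Since $X'$ is not reciprocal, Proposition \ref{prop:criterion} gives $\sigma>0$. By Proposition \ref{prop:collapse}, \ref{S2} and \eqref{eq:inside}, we obtain a parametrization $h_1$ of $X$ and a null set $Y\subset h(D)$ such that $h_1^{-1}(Y)$ has positive area. Thus (iii) fails.

Now apply Lemma \ref{lem:nocollapse} in a larger concentric disk that contains $h^{-1}(h(D))$. This gives a parametrization $h_2$ of $X$ with $g_{h_2}>0$ almost everywhere on $h_2^{-1}(h(D))$. By \eqref{eq:wqc}, $h_2^{-1}(Y)$ is null. Quasiconformal maps between Riemannian surfaces preserve null sets, so (ii) fails for $h_1$ and $h_2$. \qed

\section{Reciprocal norm fields}\label{sec:fields}

In this section we prove Theorem \ref{thm:field}. By \cite[Lemmas 4.1 and 4.2]{IR}, we may replace $N$ by its minimal stretching near $E$, and by a large constant elsewhere, without affecting reciprocality. This changes $d_N$ near $E$ only by a bounded factor, so it affects neither compatibility nor the span. We therefore assume that $\Omega=\C$ and $N=\omega|\cdot|$, where $\omega$ is bounded, lower semicontinuous and constant near infinity.

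Write $X=X_N$ and $h=\pi_N$. Closed balls in $X$ are compact. By \cite[Section 3]{IR}:
\begin{itemize}
\item $h$ is a Lipschitz, weakly $1$-quasiconformal parametrization, and $g_h=\omega$;
\item $h^{-1}(h(E))=E$ and $\Ha^2(h(E))=0$;
\item $h\colon\C\setminus E\to X\setminus h(E)$ is a locally bi-Lipschitz homeomorphism.
\end{itemize}
Choose $R$ with $E\subset V:=B(0,R)$, let $X'=h(V)$, and define $\sigma$ by \eqref{eq:sigma}. We call the maps $F$ in \eqref{eq:span} \emph{competitors}. They form a convex set.

\subsection{Compatible embeddings and the span}

\begin{lemm}\label{lem:compatible}
A normalized embedding $f$ of $\C\setminus E$ is $N$-compatible if and only if $h\circ f^{-1}$ extends to a continuous map $\pi_f\in N^{1,2}_{\loc}(\C,X)$ with $g_{\pi_f}=0$ almost everywhere on $E_f$.
\end{lemm}

\begin{proof}
Such an extension is absolutely continuous on almost every line parallel to an axis, with zero speed almost everywhere on $E_f$. Hence $f$ is compatible.

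Conversely, let $f$ be compatible. Define $\omega_f=(\omega/|f'|)\circ f^{-1}$ outside $E_f$ and $\omega_f=0$ on $E_f$. Then $\omega_f\in L^2_{\loc}(\C)$. Let $u=\phi\circ\pi_f$, where $\phi$ is $1$-Lipschitz. Outside $E_f$, the function $u$ is locally Lipschitz and $|\nabla u|\leq\omega_f$. On almost every line parallel to an axis, $u$ maps $E_f$ to a null set, so each segment $I$ of this line satisfies
\[
\osc_Iu=\Le^1(u(I))\leq\int_{I\setminus E_f}\omega_f\,ds .
\]
Thus $u\in W^{1,2}_{\loc}(\C)$ and $\nabla u=0$ almost everywhere on $E_f$. Now apply \ref{S1}.
\end{proof}

\begin{lemm}\label{lem:identity}
If $f$ is $N$-compatible and $F$ is a competitor, then
\begin{equation}\label{eq:identity}
\int_\C|F_{\zb}|^2=\Le^2(E_f)+\int_{\C\setminus E}|F_z-f'|^2 .
\end{equation}
\end{lemm}

\begin{proof}
Near $E$ we have $F=\Phi\circ h$ for a Lipschitz map $\Phi\colon X\to\C$. In particular, $\nabla F=0$ almost everywhere on $E$. Extend $G=F\circ f^{-1}$ across $E_f$ by $\Phi\circ\pi_f$. By Lemma \ref{lem:compatible}, $G\in\W$ and $\nabla G=0$ almost everywhere on $E_f$. Changing variables by $f$ turns \eqref{eq:isometry} for $G$ into \eqref{eq:identity}.
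\end{proof}

\begin{lemm}\label{lem:approx}
Let $F\in\W$ be continuous, with $\nabla F=0$ almost everywhere on $E$. If $F=\Phi\circ h$ on $V$ for some $\Phi\in N^{1,2}_{\loc}(X',\C)$, then $\norm{F_{\zb}}^2\geq s(N)$.
\end{lemm}

\begin{proof}
Let $\eta\in C_c(X')$ be Lipschitz and equal to $1$ near $h(E)$. Let $\Psi_j$ be Lipschitz approximations of $\eta\Phi$ as in \ref{S3}. Then
\[
G_j=F-(\eta\circ h)F+\Psi_j\circ h
\]
equals $\Psi_j\circ h$ near $E$. We have $|\nabla(\Psi_j\circ h)|\leq C\omega\cdot(\lip\Psi_j)\circ h$, which is bounded in $L^2$ by \eqref{eq:wqc}. Thus $(G_j)$ is a bounded sequence of competitors.

Since $\omega$ is locally bounded from below outside $E$, \eqref{eq:wqc} also gives $G_j\to F$ in $L^2_{\loc}(\C\setminus E)$. The gradients of all these maps vanish almost everywhere on $E$. Hence $G_j\to F$ weakly in $\W$, and suitable convex combinations converge strongly.
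\end{proof}

Lemma \ref{lem:approx} applies to the minimizers $F_n$ of Section \ref{sec:criterion}. Therefore
\begin{equation}\label{eq:lower}
s(N)\leq\sigma .
\end{equation}

\begin{lemm}\label{lem:extremal}
There is an $N$-compatible embedding $f$ with $\Le^2(E_f)\geq\sigma$.
\end{lemm}

\begin{proof}
Let $(f,h')$ be given by Proposition \ref{prop:collapse}, and let $E'=(h')^{-1}(h(E))\subset D_f$. The map
\[
\psi=h^{-1}\circ h'\colon\C\setminus E'\to\C\setminus E
\]
is a continuous monotone surjection between domains, and it equals $f^{-1}$ outside $D_f$.

Near a point of $X\setminus h(E)$, the map $h^{-1}$ agrees with a Lipschitz map $\phi_1+i\phi_2\colon X\to\C$. For $\eta$ supported near this point, the test forms $\alpha=\eta\,d\phi_1$ and $\beta=\eta\,d\phi_2$ satisfy $h^*\beta=*h^*\alpha$. Since
\[
\norm{h^*\beta-*h^*\alpha}^2=\norm{h^*\alpha}^2+\norm{h^*\beta}^2-2\int h^*\alpha\wedge h^*\beta,
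\]
and likewise for $h'$, \eqref{eq:conformal} gives $h'^*\beta=*h'^*\alpha$. This is the Cauchy--Riemann equation for $\psi$, so $\psi$ is holomorphic by Weyl's lemma. Being nonconstant and monotone, it is injective.

Thus $\psi^{-1}$ extends $f$ to a normalized embedding of $\C\setminus E$, still denoted by $f$, with $E_f=E'$. The map $h'$ extends $h\circ f^{-1}$. By \eqref{eq:wqc}, $g_{h'}=0$ almost everywhere on $E'$, so $f$ is compatible by Lemma \ref{lem:compatible}. Outside $E'$, we have $g_{h'}=|\psi'|\,\omega\circ\psi>0$. Hence $\Le^2(E')\geq\sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:field}}

By \eqref{eq:identity}, every compatible $f$ satisfies $\Le^2(E_f)\leq s(N)$. Together with \eqref{eq:lower} and Lemma \ref{lem:extremal}, this proves \eqref{eq:formula} and shows that $\sigma=s(N)$. If $f$ attains the maximum, then \eqref{eq:identity} shows that $F_z\to f'$ in $L^2(\C\setminus E)$ along any minimizing sequence of competitors $F$. Hence the maximizer is unique.

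The formula \eqref{eq:formula} gives the equivalence of (iii) and (iv). If (iii) holds, then every compatible embedding is a maximizer, and (ii) follows from uniqueness. If (iii) fails for $f$, let $\psi$ be as in \eqref{eq:variation} with $Z=E_f$. By Lemma \ref{lem:compatible}, $\psi\circ f$ is compatible, with extension $\pi_f\circ\psi^{-1}$. Since $a_1(\psi\circ f)\neq a_1(f)$, condition (ii) fails.

If (iv) holds, then $\sigma=0$, and $X'$ is reciprocal by Proposition \ref{prop:criterion}. Since $h$ is locally bi-Lipschitz outside $E$, the surface $X$ is locally reciprocal, which gives (i). Conversely, if (i) holds, then $h$ is a quasiconformal homeomorphism and $\Le^2(E)=0$. Lemma \ref{lem:approx} applies to $F(z)=z$ and gives (iv). \qed

\section{The geometric quasiconformal dimension}\label{sec:dim}

In this section, distances in $\R^2$ are measured in the maximum norm $|\cdot|_\infty$. Collapsing strips around Lipschitz graphs is an idea from the solution of Laczkovich's problem by Preiss and Matou\v sek; see \cite{Mat,ACP}.

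\begin{lemm}\label{lem:strips}
Let $E\subset\R^2$ be a compact null set and let $t>0$. There are an open set $O\supset E$ and a $1$-Lipschitz map $P\colon\R^2\to\R^2$ such that $|P-\mathrm{id}|_\infty\leq t$ and $P(O)$ lies in a finite union of rectifiable curves.
\end{lemm}

\begin{proof}
Cover $E$ by $n$ open balls of a common radius $\delta$, where $4\delta\sqrt n\leq t$, and let $O$ be their union. By the Erd\H os--Szekeres theorem in the coordinates $x\pm y$, among any $m$ points at least $\sqrt m$ lie on the graph of a $1$-Lipschitz function over one of the axes. Apply this to the centers, and suppose for definiteness that the graph is $y=g(x)$. The map
\[
(x,y)\mapsto\big(x,\operatorname{median}\{y-2\delta,\,g(x),\,y+2\delta\}\big)
\]
is $1$-Lipschitz and moves points by at most $2\delta$. It sends the selected balls into the graph, and the other balls into balls of radius $\delta$. Repeat the procedure with the latter balls. Since $\sqrt{m-\sqrt m}\leq\sqrt m-1/2$, it ends after at most $2\sqrt n$ steps. Let $P$ be the composition of these maps.
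\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Let $E$ be a nonempty compact null set. Choose $O_k$ and $P_k$ inductively by Lemma \ref{lem:strips}, with parameters $t_k\leq2^{-k}$ so small that $\sum_{j>k}t_j<\dist(E,\R^2\setminus O_k)$ for all $k$. The uniform limits
\[
H_k=\lim_{n\to\infty}P_k\circ\dots\circ P_n
\]
are $1$-Lipschitz. They satisfy $H_k=P_k\circ H_{k+1}$ and converge uniformly to the identity. Since $H_{k+1}(E)\subset O_k$, we have $H_k(E)\subset P_k(O_k)$. So there is $L_k$ such that, for all $r\in(0,1)$, the set $H_k(E)$ is covered by at most $L_k/r$ sets of diameter at most $r$.

Choose $1=\varepsilon_1>\varepsilon_2>\dots\to0$ with $L_k\varepsilon_{k+1}^{1/k}\leq1$. Let $d(z,z')$ be the larger of the two numbers
\[
\sup_k\varepsilon_k|H_k(z)-H_k(z')|_\infty,\qquad\min\{|z-z'|_\infty,\ \dist(z,E)+\dist(z',E)\}.
\]
Then $d$ is a metric. It is bounded above by the metric of $|\cdot|_\infty$ and agrees with it locally outside $E$. The identity map $h\colon(\R^2,|\cdot|_\infty)\to X=(\R^2,d)$ is continuous and proper, hence a homeomorphism. As $E$ is null, $h$ preserves Hausdorff $2$-measure.

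Almost every path $\gamma$ of unit speed in $X$ has zero length in $E$. For such a path, $H_k\circ\gamma$ is Lipschitz, and its speed is at most $1$ almost everywhere outside $\gamma^{-1}(E)$. Thus $H_k\circ\gamma$ is $1$-Lipschitz, and so is its limit $h^{-1}\circ\gamma$. The constant $1$ is therefore a weak upper gradient of both $h$ and $h^{-1}$. By \eqref{eq:wqc}, $h$ is quasiconformal, and it remains so for the Euclidean norm.

For $z,z'\in E$, we have
\[
d(z,z')\leq\max\{|H_k(z)-H_k(z')|_\infty,\ \varepsilon_{k+1}\diam E\}.
\]
Hence $h(E)$ is covered by at most $\varepsilon_{k+1}^{-1-1/k}$ sets of diameter at most $(1+\diam E)\varepsilon_{k+1}$. Letting $k\to\infty$ gives $\dim_\Ha h(E)\leq1$.

If $E$ has positive area, then every quasiconformal image of $E$ has positive and finite $\Ha^2$-measure by Condition $(N^{-1})$. The remaining assertions are \cite[Theorem 1.6 and Corollary 1.7]{Nta}.
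\end{proof}

\end{document}
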